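\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem*{mainagain}{Theorem 1}
\newtheorem*{applicationagain}{Theorem 2}

\begin{document}
\title{Almost Existence from the Perspective of Level Curves}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\tableofcontents

\section{Introduction and Historical Background}

Fish and Hofer showed in \cite{FH1} that pseudoholomorphic curves of bounded
area and genus which cross a range of energy levels force periodic orbits on
almost all of those levels. We give a short proof of their theorem. Its tools
are Sard's theorem, Fubini's theorem, Fatou's lemma and Gronwall's inequality.
No analytic result about pseudoholomorphic curves is used: the Cauchy--Riemann
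equation enters only through a pointwise computation.

The proof gives somewhat more than the original statement. The genus bound can
be dropped, and the shortest period, integrated over the energy, is at most the
area bound; see Theorem \ref{THM_main}. We first place the result in its
context.

\subsection{The Weinstein Conjecture}
Rabinowitz \cite{Rab} found a periodic orbit on every star-shaped energy surface
in $\mathbb{R}^{2n}$. Weinstein \cite{Wei} proposed contact type as the
condition responsible for such results, and Viterbo \cite{Vit} confirmed this in
$\mathbb{R}^{2n}$. Later Hofer \cite{Hof} obtained periodic Reeb orbits as limits
of loops lying on pseudoholomorphic curves. Without a condition like contact
type, a compact regular energy surface may have no periodic orbit \cite{Gin1}.
For a general Hamiltonian one therefore asks about most energy levels.

\subsection{Almost Existence}
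In $\mathbb{R}^{2n}$, Hofer and Zehnder \cite{HZ1} found periodic orbits
arbitrarily near any compact regular level, and Struwe \cite{Str} found them on
almost every nearby level. The same conclusion holds wherever the Hofer--Zehnder
capacity is finite \cite{HZ2,MS}. Pseudoholomorphic curves were brought to this
circle of problems through Hamiltonian perturbations of the Cauchy--Riemann
equation; see Hofer--Viterbo \cite{HV}, Liu--Tian \cite{LT}, Lu \cite{Lu}, and
the survey \cite{Gin2}.

Fish and Hofer \cite{FH1} work with unperturbed curves and stretch the almost
complex structure along a whole interval of levels, which they call adiabatic
degeneration. They localize near a regular level, check that the stretched
structures remain tame, and remove by a diagonal argument the levels at which
horizontal area concentrates. The co-area formula and Fatou's lemma then select
levels at which the slices of the curves are controlled. At such a level they
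apply an area estimate from feral curve theory \cite{FH2} and target-local
Gromov compactness \cite{Fish} to obtain a limit curve, and the maximum principle
shows that a component of it lies over a periodic orbit. Prasad \cite{Pra}
developed this degeneration further, using estimates from \cite{FH2,CGP}, and
found two periodic orbits on almost every compact regular level in
$\mathbb{R}^4$.

\subsection{Statement of the Main Result}
The terminology is recalled in Section \ref{SEC_background}. For a regular value
$E$ of a proper Hamiltonian $H$, let $T(E)$ be the infimum of the periods of the
periodic orbits in $H^{-1}(E)$, with $T(E)=\infty$ if there are none. By Sard's
theorem, $T$ is defined almost everywhere.

\begin{theorem}[Main Result]\label{THM_main}\hfill\\
Consider a smooth proper function $H\colon W\to\mathbb{R}$ on a symplectic
manifold $(W,\Omega)$ without boundary, and numbers $E_-<E_+$ and $C_\Omega>0$.
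Assume that every $\Omega$-compatible almost complex structure $J$ admits a
proper $J$-holomorphic map
\[
u\colon (S,j)\to \{E_-<H<E_+\}\subset W,\qquad \partial S=\emptyset,
\]
such that
\[
\int_S u^*\Omega\le C_\Omega\qquad\text{and}\qquad H(u(S))=(E_-,E_+).
\]
Then $H^{-1}(E)$ carries a nonconstant periodic orbit for almost every
$E\in(E_-,E_+)$. Moreover,
\begin{equation}\label{EQ_period}
\int_{E_-}^{E_+}T(E)\,dE\le C_\Omega .
\end{equation}
\end{theorem}

Three comments are in order. First, the main result of \cite{FH1} (Theorem 2 in
the arXiv version) is the almost existence assertion above, under the stronger
hypothesis that the curves exist for all tame $J$ and have uniformly bounded
genus. Compatible structures are tame, so Theorem \ref{THM_main} contains that
result in full.

Second, nothing is assumed about the topology of $S$. It may have infinite genus
and infinitely many components, and $u$ may be constant on some of them. That
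one of the estimates of \cite{FH2} can be freed from the genus, by means of
pseudoholomorphic currents, was noted in \cite{CGP}. Here the genus simply never
appears.

Third, inequality \eqref{EQ_period} is sharp, as an example below shows. It is
a counterpart of the capacity argument of Macarini and Schlenk \cite{MS}, which
bounds the measure of the set of levels without short orbits.

The proof runs as follows. We write down compatible structures $J_k$ which are
stretched across all levels by a factor of order $k$. A $J_k$-holomorphic curve
meets almost every level in finitely many loops. Suitably parametrized, each
loop $\gamma$ has a cost
\[
\int \big(1+k\,|\dot\gamma-X_H(\gamma)|^2\big)\,dt ,
\]
and the total cost of a level, integrated over the energy, is at most the area
of the curve. By Fatou's lemma, almost every level contains loops whose cost
stays bounded along a subsequence $k\to\infty$. These loops have bounded period
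and nearly solve Hamilton's equation. They cannot shrink to a point, because the
integral of a one-form around a short loop is at most quadratic in its length.
Hence they accumulate on a periodic orbit.

The stretching, and the use of the co-area formula followed by Fatou's lemma,
are due to Fish and Hofer \cite{FH1}. Passing from approximate orbits on a curve
to a true orbit is in the spirit of \cite{Hof}. The quadratic estimate is the
elementary form of the isoperimetric inequality for short loops; compare
\cite[Section 4.4]{McS}. Our contribution is to keep the term
$k|\dot\gamma-X_H|^2$ inside the slice integral, and to observe that the
quadratic estimate then rules out collapse of each individual loop. This makes
the diagonal argument, the feral area estimate, the compactness theorem and the
maximum principle unnecessary. An explicit global formula for $J_k$ replaces the
localization and the tameness estimates.

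As an application we obtain a capacity bound of the type proved in \cite{HV,Lu},
without perturbing the Cauchy--Riemann equation.

\begin{theorem}[curves through two points]\label{THM_capacity}\hfill\\
Let $(W,\Omega)$ be a closed symplectic manifold and let $A>0$. Assume that for
each compatible $J$ and all $p,q\in W$ there is a $J$-holomorphic map from a
closed Riemann surface, of area at most $A$, whose image is connected and
contains $p$ and $q$. Then every smooth $H\colon W\to\mathbb{R}$ satisfies
\[
\int_{\min H}^{\max H}T(E)\,dE\le A .
\]
In particular, the Hofer--Zehnder capacity of $W$ is at most $A$.
\end{theorem}

For example, normalize $\mathbb{C}P^n$ so that lines have area $\pi$. For every
compatible $J$, any two points lie on a $J$-holomorphic sphere homologous to a
line \cite{Gro}, so we may take $A=\pi$. The Hamiltonian $H=\pi|z_0|^2/|z|^2$
has $T\equiv1$ on $(0,\pi)$, and equality holds.

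\subsection{A Question on the Exceptional Levels}
Our argument says nothing about the null set of levels on which the cost tends
to infinity. In dimension four, and under further hypotheses, feral curves
produce proper closed invariant subsets on those levels too \cite{FH1,FH2}. We
do not know whether this can also be seen from level curves alone.

\section{Background and Geometric Framework}\label{SEC_background}

Throughout, $(W,\Omega)$ and $H$ are as in Theorem \ref{THM_main}. The
Hamiltonian vector field $X=X_H$ is given by $i_X\Omega=-dH$. Since the levels
of $H$ are compact, its flow $\varphi^t$ is complete.

The function $T$ is lower semicontinuous on the open set of regular values, so
the integral in \eqref{EQ_period} makes sense. Indeed, suppose that points $p_i$
have periods $\tau_i\to\tau<\infty$ and that $H(p_i)$ tends to a regular value
$E$. A subsequence converges to a point $p\in H^{-1}(E)$ with
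$\varphi^\tau(p)=p$, and a flow box around $p$ shows that $\tau>0$.

\begin{definition}[compatible structures and holomorphic maps]\hfill\\
An almost complex structure $J$ on $W$ is \emph{compatible} if
$\Omega(\cdot,J\cdot)$ is a Riemannian metric. A smooth map $u$ from a possibly
disconnected Riemann surface $(S,j)$ to $W$ is \emph{$J$-holomorphic} if
$Tu\circ j=J\circ Tu$.
\end{definition}

We orient $S$ by $j$. Then $u^*\Omega\ge0$ for any such $J$ and $u$.

Fix a compatible structure $J_0$ and let $g=\Omega(\cdot,J_0\cdot)$. Norms
$|\cdot|$ and gradients refer to $g$, so that $X=J_0\nabla H$ and
$\Omega(\nabla H,X)=|X|^2=|\nabla H|^2$. On the open set $W^*=\{dH\ne0\}$ put
\[
\lambda=\frac{g(X,\cdot)}{|X|^2},\qquad
\rho={\rm Span}(\nabla H,X),\qquad
\xi=\ker dH\cap\ker\lambda .
\]
The plane field $\rho$ is $J_0$-invariant and $\xi$ is its $g$-orthogonal
complement. Hence $\xi$ is also $J_0$-invariant, and the splitting
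$TW^*=\rho\oplus\xi$ is $\Omega$-orthogonal.

For $k\in\mathbb{N}$ let $f_k=1+k|X|^2$, and define a smooth endomorphism of $TW$,
on all of $W$, by
\begin{equation}\label{EQ_Jk}
J_kv=J_0v+k\,dH(v)\,X+\frac{k}{f_k}\,g(X,v)\,\nabla H .
\end{equation}

\begin{lemma}[the stretched structures]\label{LEM_Jk}\hfill\\
Each $J_k$ is a compatible almost complex structure on $W$. On $W^*$ the function
$\epsilon_k=|X|^2/f_k$ satisfies $0<\epsilon_k<1/k$, and
\begin{align}
dH\circ J_k&=-\epsilon_k\lambda,\label{EQ_dH}\\
\Omega\big(X+\eta,J_k(X+\eta)\big)&=\epsilon_k+|\eta|^2
\qquad\text{for all }\eta\in\xi .\label{EQ_norm}
\end{align}
\end{lemma}

\begin{proof}
At critical points of $H$ we have $J_k=J_0$. On $W^*$, formula \eqref{EQ_Jk}
reads
\[
J_k\nabla H=f_kX,\qquad J_kX=-f_k^{-1}\nabla H,\qquad J_k|_\xi=J_0|_\xi .
\]
Thus $J_k^2=-1$, and \eqref{EQ_dH} holds on $\nabla H$, on $X$ and on $\xi$. The
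form $\Omega(\cdot,J_k\cdot)$ respects the splitting $\rho\oplus\xi$. It equals
$g$ on $\xi$, and in the basis $(\nabla H,X)$ of $\rho$ it is diagonal with
entries $f_k|X|^2$ and $\epsilon_k$. This gives compatibility and
\eqref{EQ_norm}.
\end{proof}

\begin{definition}[normalized loops and their cost]\hfill\\
A \emph{normalized loop} of energy $E$ and period $\tau>0$ is a smooth map
$\gamma\colon\mathbb{R}/\tau\mathbb{Z}\to H^{-1}(E)\cap W^*$ with
$\lambda(\dot\gamma)\equiv1$. Its \emph{$k$-th cost} is
\[
\mathcal{A}_k(\gamma)=\int_0^\tau\big(1+k\,|\dot\gamma-X(\gamma)|^2\big)\,dt .
\]
\end{definition}

A nonconstant periodic orbit is a normalized loop, and each of its costs equals
its period.

\section{Proof of the Main Result}

There are two steps. Lemma \ref{LEM_slices} cuts a curve into normalized loops
and bounds their cost by its area. Proposition \ref{PROP_orbit}, which does not
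involve curves, turns loops of bounded cost into a periodic orbit. Fatou's lemma
joins the two.

\begin{lemma}[area bounds the cost of the level curves]\label{LEM_slices}\hfill\\
Let $u\colon(S,j)\to\{E_-<H<E_+\}$ be a proper $J_k$-holomorphic map with
$\partial S=\emptyset$, and let $R\subset(E_-,E_+)$ be the set of regular values
of $h=H\circ u$. Then $R$ is open and of full measure. For $E\in R$ the set
$h^{-1}(E)$ consists of finitely many circles, and on each of them $u$ can be
parametrized as a normalized loop of energy $E$. The sum $F(E)$ of the $k$-th
costs of these loops is a continuous function on $R$, and
\[
\int_R F(E)\,dE\le\int_Su^*\Omega .
\]
\end{lemma}

\begin{proof}
We first compute on the open set $S^*=\{dh\neq0\}$, which $u$ maps into $W^*$.
Functions and vector fields on $W^*$ are evaluated along $u$. By \eqref{EQ_dH}
and the Cauchy--Riemann equation,
\[
dh\circ j=-\epsilon_k\,u^*\lambda .
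\]
Since $j$ moves the line $\ker dh$ off itself, $u^*\lambda$ is nonzero on that
line. So there is a unique smooth vector field $Z$ on $S^*$ with $dh(Z)=0$ and
$u^*\lambda(Z)=1$, and we have $Tu(Z)=X+\eta$ with $\eta\in\xi$. On the positive
frame $(Z,jZ)$ we find, using \eqref{EQ_norm},
\[
(dh\wedge u^*\lambda)(Z,jZ)=-dh(jZ)=\epsilon_k,
\qquad
u^*\Omega(Z,jZ)=\epsilon_k+|\eta|^2 .
\]
Therefore $dh\wedge u^*\lambda$ is a positive area form on $S^*$, and
\begin{equation}\label{EQ_pointwise}
u^*\Omega=\big(1+\epsilon_k^{-1}|\eta|^2\big)\,dh\wedge u^*\lambda
\ \ge\ \big(1+k|\eta|^2\big)\,dh\wedge u^*\lambda .
\end{equation}

The map $h\colon S\to(E_-,E_+)$ is proper, because $u$ and $H$ are. Hence $R$ is
open, and it has full measure by Sard's theorem. For $E\in R$ the fiber
$h^{-1}(E)\subset S^*$ is a closed one-manifold, so it is a finite union of
closed orbits of $Z$. The map $u$ takes each of these orbits to a normalized loop
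$\gamma$ with $\dot\gamma-X(\gamma)=\eta$. Orienting the fiber by $Z$, we obtain
\[
F(E)=\int_{h^{-1}(E)}\big(1+k|\eta|^2\big)\,u^*\lambda .
\]
Over $R$ the map $h$ is a proper submersion, hence locally a product. So $F$ is
continuous, and Fubini's theorem gives
\[
\int_RF(E)\,dE=\int_{h^{-1}(R)}\big(1+k|\eta|^2\big)\,dh\wedge u^*\lambda .
\]
By \eqref{EQ_pointwise}, and since $u^*\Omega\ge0$ on all of $S$, the right side
is at most $\int_Su^*\Omega$.
\end{proof}

\begin{proposition}[loops of bounded cost give an orbit]\label{PROP_orbit}\hfill\\
Let $E$ be a regular value of $H$, and for each $k\in\mathbb{N}$ let $\gamma_k$
be a normalized loop of energy $E$. If
\[
a:=\liminf_{k\to\infty}\mathcal{A}_k(\gamma_k)<\infty,
\]
then $H^{-1}(E)$ contains a nonconstant periodic orbit of period at most $a$.
\end{proposition}

\begin{proof}
Embed the closed manifold $M=H^{-1}(E)$ in some $\mathbb{R}^N$, and extend $X|_M$
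and $\lambda|_{TM}$ to a smooth compactly supported vector field and one-form on
$\mathbb{R}^N$. Write $\|\cdot\|$ for the Euclidean norm, which is equivalent to
$|\cdot|$ on $TM$. Let $C$ be an upper bound for $\|X\|$ and for the Lipschitz
constants of $X$ and of $x\mapsto\lambda_x$.

Let $\tau_k$ be the period of $\gamma_k$. We pass to a subsequence along which
\[
\mathcal{A}_k(\gamma_k)\to a,\qquad \tau_k\to\tau\in[0,a],\qquad
\gamma_k(0)\to p\in M .
\]
Because the costs are bounded and $k\to\infty$,
\[
D_k:=\int_0^{\tau_k}\|\dot\gamma_k-X(\gamma_k)\|^2\,dt\to0 .
\]

\emph{Step 1: $\tau>0$.} Let $\ell_k$ be the Euclidean length of $\gamma_k$. The
constant one-form $\lambda_{\gamma_k(0)}$ integrates to zero around the loop
$\gamma_k$, and $\|\lambda_{\gamma_k(t)}-\lambda_{\gamma_k(0)}\|\le C\ell_k$ for
all $t$. Since $\lambda(\dot\gamma_k)\equiv1$, it follows that
\[
\tau_k=\int_0^{\tau_k}\big(\lambda_{\gamma_k(t)}-\lambda_{\gamma_k(0)}\big)
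\big(\dot\gamma_k(t)\big)\,dt\le C\ell_k^2 .
\]
On the other hand, the Cauchy--Schwarz inequality gives
\[
\ell_k^2\le\tau_k\int_0^{\tau_k}\|\dot\gamma_k\|^2\,dt
\le2\tau_k\big(C^2\tau_k+D_k\big).
\]
Combining the two and dividing by $\tau_k$, we get $1\le2C(C^2\tau_k+D_k)$. In the
limit, $1\le2C^3\tau$.

\emph{Step 2: $\varphi^\tau(p)=p$.} Let $x_k(t)=\varphi^t(\gamma_k(0))$. For
$0\le t\le\tau_k$, integrating $\dot\gamma_k-\dot x_k$ and using Cauchy--Schwarz
once more yields
\[
\|\gamma_k(t)-x_k(t)\|\le\sqrt{\tau_kD_k}+C\int_0^t\|\gamma_k(s)-x_k(s)\|\,ds .
\]
Since $\gamma_k(\tau_k)=\gamma_k(0)$, Gronwall's inequality shows that
\[
\|\gamma_k(0)-\varphi^{\tau_k}(\gamma_k(0))\|\le e^{C\tau_k}\sqrt{\tau_kD_k}\to0 .
\]
Hence $\varphi^\tau(p)=p$. The orbit of $p$ is nonconstant because $E$ is a
regular value.
\end{proof}

We now return to the two theorems of the introduction.

\begin{mainagain}[Main Result]\hfill\\
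Consider a smooth proper function $H\colon W\to\mathbb{R}$ on a symplectic
manifold $(W,\Omega)$ without boundary, and numbers $E_-<E_+$ and $C_\Omega>0$.
Assume that every $\Omega$-compatible $J$ admits a proper $J$-holomorphic map
$u\colon(S,j)\to\{E_-<H<E_+\}$ with $\partial S=\emptyset$,
$\int_Su^*\Omega\le C_\Omega$ and $H(u(S))=(E_-,E_+)$. Then $H^{-1}(E)$ carries a
nonconstant periodic orbit for almost every $E\in(E_-,E_+)$, and
$\int_{E_-}^{E_+}T(E)\,dE\le C_\Omega$.
\end{mainagain}

\begin{proof}
By Lemma \ref{LEM_Jk}, the hypothesis provides a curve $u_k$ for each $J_k$. Let
$R_k$ and $F_k$ be the set and the function which Lemma \ref{LEM_slices} attaches
to $u_k$. Let $R$ consist of the regular values of $H$ that lie in every $R_k$.
By Sard's theorem and Lemma \ref{LEM_slices}, $R$ has full measure in
$(E_-,E_+)$. Put $F=\liminf_kF_k$ on $R$. By Fatou's lemma,
\[
\int_RF(E)\,dE\le\liminf_{k\to\infty}\int_RF_k(E)\,dE\le C_\Omega .
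\]
In particular $F$ is finite almost everywhere.

Fix $E\in R$ with $F(E)<\infty$. Since $H\circ u_k$ is surjective, its fiber over
$E$ contains at least one circle. This circle gives a normalized loop $\gamma_k$
of energy $E$ with $\mathcal{A}_k(\gamma_k)\le F_k(E)$. By Proposition
\ref{PROP_orbit}, $H^{-1}(E)$ contains a nonconstant periodic orbit of period at
most $F(E)$. Thus $T\le F<\infty$ almost everywhere, and both assertions follow.
\end{proof}

\begin{applicationagain}[curves through two points]\hfill\\
Let $(W,\Omega)$ be a closed symplectic manifold and let $A>0$. Assume that for
each compatible $J$ and all $p,q\in W$ there is a $J$-holomorphic map from a
closed Riemann surface, of area at most $A$, whose image is connected and
contains $p$ and $q$. Then $\int_{\min H}^{\max H}T(E)\,dE\le A$ for every smooth
$H\colon W\to\mathbb{R}$, and the Hofer--Zehnder capacity of $W$ is at most $A$.
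\end{applicationagain}

\begin{proof}
We may assume that $E_-=\min H$ is less than $E_+=\max H$. Given $J$, take a
curve $\bar u$ through a minimum point and a maximum point of $H$, and let $u$ be
its restriction to the preimage of $\{E_-<H<E_+\}$. Then $u$ is proper as a map
into this set and has area at most $A$. Since the image of $\bar u$ is connected,
$H\circ u$ takes every value in $(E_-,E_+)$. Theorem \ref{THM_main} now gives the
inequality.

The Hofer--Zehnder capacity is the supremum of $\max H-\min H$ over a class of
Hamiltonians that have no nonconstant periodic orbit of period at most one
\cite{HZ2}. Any such $H$ has $T\ge1$, so $\max H-\min H\le A$.
\end{proof}

\end{document}
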